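\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\cupl}{cupl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title{On uniformly rotating systems of $n$ stars and\\ the topology of central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

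\begin{abstract}
\noindent We study rigidly rotating solutions of the Euler--Poisson system,
$$\nabla P=\rho\,\nabla\Big(\frac1{|x|}*\rho+\frac{\omega^2}{2}(x_1^2+x_2^2)\Big),\qquad x\in\R^3,$$
made of $n$ separate bodies with prescribed masses. Each body has its own equation of state, subject only to convexity and to the usual growth conditions for an energy minimizing star. Gases, white dwarfs, phase transitions and incompressible liquids are all allowed. For every $n\ge2$, all admissible masses and every small $\omega>0$, we find at least $n!/2+2(n-2)$ solutions. More generally, we bound from below, by a relative cup-length, the number of solutions near any isolating block of central configurations. No uniqueness or nondegeneracy is required, either of the stars at rest or of the central configurations. The proof is a deformation argument in a neighborhood of the expected solutions, in which the centers of mass are independent variables. The results also apply to galaxies governed by the Vlasov--Poisson system.
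\end{abstract}

\tableofcontents

\section{Introduction}

A perfect fluid with density $\rho$, velocity $u$ and pressure $P$, moving under its own gravity, obeys the Euler--Poisson system
$$\partial_t\rho+\dvg(\rho u)=0,\qquad \partial_t(\rho u)+\dvg(\rho u\otimes u)+\nabla P=\rho\nabla V_\rho,$$
where $V_\rho:=|\cdot|^{-1}*\rho$. Put $x':=(x_1,x_2,0)$ and $x^\perp:=(-x_2,x_1,0)$. When the fluid turns as a rigid body about the $x_3$-axis, so that $u=\omega x^\perp$, the system reduces in the rotating frame to
\begin{equation}\label{eq:main}
\nabla P=\rho\nabla\Xi_\rho,\qquad \Xi_\rho:=V_\rho+\tfrac12\omega^2|x'|^2 .
\end{equation}
The solutions of \eqref{eq:main} are the figures of equilibrium of celestial mechanics; see \cite{Lic} for the classical theory. A single compressible star can be obtained by minimization \cite{AB,Li} or by perturbation of a star at rest \cite{SW}.

For two bodies, McCann \cite{McC} constructed widely separated binary stars with arbitrary mass ratio and a general pressure law. They are local minimizers of the energy at fixed angular momentum. Jang and Seok \cite{JS} studied their profiles, uniqueness and stability, as well as the corresponding binary galaxies. Chen \cite{Chen} recently treated star--planet systems by the same method.

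Minimization cannot be expected to work for $n\ge3$. Indeed, by a theorem of Moeckel \cite{Mo2}, a relative equilibrium of three or more disjoint rigid bodies never minimizes the energy at fixed angular momentum. The closest earlier work is due to Campos, del Pino and Dolbeault \cite{CPD}. They construct rotating systems of $n$ polytropic galaxies, and the semilinear equation they solve is also that of a polytropic gas. They use a Lyapunov--Schmidt reduction, which requires the nondegeneracy of the Lane--Emden profile, and they work near nondegenerate central configurations of the $n$-body problem. Their multiplicity theorem is accordingly stated for almost every choice of the masses. Degenerate central configurations do exist \cite{Pal}, and for a general pressure law the star at rest is not known to be unique or nondegenerate.

The question addressed here is whether McCann's existence theorem has a counterpart for any number of bodies: \emph{given $n$ masses and general equations of state, does \eqref{eq:main} have solutions made of $n$ separate stars with these masses, and how many?} To our knowledge, for $n\ge3$ this was open outside the polytropic case, and in that case only nondegenerate central configurations had been reached.

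Fix $n\ge2$ and $m_1,\dots,m_n>0$. The $i$-th body is described by an internal energy density $A_i:[0,\infty)\to[0,\infty]$, extended by $+\infty$ to the negative axis. We assume
\begin{itemize}
\item[(A1)] $A_i$ is convex and lower semicontinuous, $A_i(0)=0$, and $A_i(s)/s^{4/3}\to0$ as $s\to0^+$;
\item[(A2)] $\displaystyle\liminf_{s\to\infty}A_i(s)/s^{4/3}>\kappa\, m_i^{2/3}$, where $\kappa$ is the best constant in \eqref{eq:hls} below.
\end{itemize}
For a continuous nondecreasing pressure law one takes $A(s)=s\int_0^sP(t)t^{-2}dt$. The assumptions hold for every mass if $P(s)/s^{4/3}$ tends to $0$ at the origin and to $\infty$ at infinity. This includes the polytropes $P=K\rho^\gamma$ with $\gamma>4/3$, and laws with phase transitions. They also hold for white dwarfs below the Chandrasekhar mass \cite{LY}, and for a homogeneous liquid of density $\rho_0$, for which $A=0$ on $[0,\rho_0]$ and $A=+\infty$ elsewhere.

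\begin{definition}\label{def:star}
A \emph{rotating $n$-star} with angular velocity $\omega$ is an ordered family $(\rho_1,\dots,\rho_n)$ of bounded nonnegative functions, with pairwise disjoint compact supports and $\int\rho_i=m_i$, such that for $\rho:=\sum_i\rho_i$ and some constants $\mu_i$
$$\Xi_\rho-\mu_i\in\partial A_i(\rho_i)\quad\text{a.e. in a neighborhood of }\supp\rho_i .$$
Its \emph{centers} are $z_i:=m_i^{-1}\int x\rho_i$, and its \emph{energy} is
$$\sum_i\int A_i(\rho_i)-\frac12\int\rho V_\rho-\frac{\omega^2}2\int|x'|^2\rho .$$
\end{definition}

Such a family solves \eqref{eq:main} with a Lipschitz pressure; see Section \ref{sec:prel}. All our solutions are even in $x_3$, so their centers lie in $\R^2\equiv\R^2\times\{0\}$. Our main result is the following.

\begin{theorem}\label{thm:count}
Assume \textup{(A1)--(A2)}. For every sufficiently small $\omega>0$ there are at least
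$$\frac{n!}{2}+2(n-2)$$
rotating $n$-stars, no two of which differ by a rotation about the $x_3$-axis. At least $2(n-2)$ of them have noncollinear centers.
\end{theorem}

As is customary for point masses, the bodies are labelled in this count.

Theorem \ref{thm:count} comes from a local statement. The planar central configurations, normalized to unit angular velocity, are the critical points of
$$W(\zeta):=\sum_{i<j}\frac{m_im_j}{|\zeta_i-\zeta_j|}+\frac12\sum_im_i|\zeta_i|^2 .$$
Up to a rotation, they are the critical points of $W$ on
$$M:=\{\zeta\in(\R^2)^n\mid \zeta_i\ne\zeta_j\text{ for }i\neq j,\ \ \zeta_2-\zeta_1\in(0,\infty)\be_1\},$$
which is an open subset of a vector space of dimension $2n-1$. We give $M$ the metric $\sum_im_i|d\zeta_i|^2$ and denote by $\theta_t$ the local flow of $+\nabla W$.

A compact set $N\subset M$, with no critical point of $W$ on $\partial N$, is called a \emph{block} if:
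\begin{itemize}
\item for each $\zeta\in N$, either $\theta_t(\zeta)\in N$ for all small $t>0$, or $\theta_t(\zeta)\notin N$ for all small $t>0$;
\item the set $N^-$ of the points of the second kind is closed.
\end{itemize}
Every isolated invariant set of $\theta$ has arbitrarily small neighborhoods which are blocks \cite{CE}, and $H^*(N,N^-)$ is its cohomological Conley index. The relative cup-length $\cupl(N,N^-)$ is recalled in Section \ref{sec:prel}.

\begin{theorem}\label{thm:block}
Assume \textup{(A1)--(A2)}, and let $N$ be a block with $H^*(N,N^-)\ne0$. For every sufficiently small $\omega>0$ there are at least $\cupl(N,N^-)+1$ rotating $n$-stars with $\omega^{2/3}(z_1,\dots,z_n)\in N$. More precisely, either there are infinitely many, or there are $\cupl(N,N^-)+1$ with pairwise different energies.
\end{theorem}

\begin{remark}\label{rem:examples}
A nondegenerate critical point of $W$ has small blocks with $H^*(N,N^-)\neq0$. Hence every nondegenerate central configuration is the limit of rotating $n$-stars, and any count of such configurations transfers to fluid bodies. Theorem \ref{thm:block} applies equally to degenerate or nonisolated central configurations whose index is nontrivial. For $n=3$, Theorem \ref{thm:count} gives five solutions, which correspond to the configurations of Euler and Lagrange.
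\end{remark}

The next theorem describes the solutions. We write $\cS_i$ for the set of radial energy minimizers at rest with mass $m_i$ (see Section \ref{sec:single}).

\begin{theorem}\label{thm:shape}
Let $\omega_k\to0^+$, and let $(\rho_i^k)_i$ be solutions constructed in Theorem \ref{thm:count} or Theorem \ref{thm:block}, with centers $z^k$. Then, along a subsequence, $\omega_k^{2/3}z^k$ converges to a central configuration. For each $i$, the functions $\rho_i^k(\cdot+z_i^k)$ are uniformly bounded and converge to an element of $\cS_i$ in every $L^q$, $1\le q<\infty$. For large $k$, the set $\supp\rho_i^k-z_i^k$ is the region enclosed by a $C^1$ radial graph, and these graphs converge in $C^1$ to a sphere.
\end{theorem}

In particular, for small $\omega$ the fluid has exactly $n$ components. We also obtain galaxies with general, not necessarily monotone, distribution functions.

\begin{corollary}\label{cor:vlasov}
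Let $\varphi_1,\dots,\varphi_n\in C(\R)$ vanish on $(-\infty,0]$ and be positive on $(0,\infty)$. Suppose that $t^{-3/2}\varphi_i(t)$ tends to $\infty$ as $t\to0^+$ and to $0$ as $t\to\infty$. Then, for arbitrary masses, the conclusions of Theorems \ref{thm:count}, \ref{thm:block} and \ref{thm:shape} hold for the spatial densities of uniformly rotating weak solutions of the Vlasov--Poisson system, whose $i$-th component is
\begin{equation}\label{eq:ansatz}
f_i(x,v)=\varphi_i\big(\Xi_\rho(x)-\mu_i-\tfrac12|v-\omega x^\perp|^2\big),\qquad x\in\supp\rho_i .
\end{equation}
\end{corollary}

\begin{remark}
We make no claim about stability. The polytropes with $\gamma<4/3$, which are included in \cite{CPD}, are not energy minimizers and fall outside (A1)--(A2).
\end{remark}

The strategy comes from the work of Cingolani and Gallo \cite{CG} on the fractional Schr\"odinger equation, which follows \cite{CJT}. There, uniqueness and nondegeneracy of the limiting profile are replaced by compactness of the whole set of ground states. A center of mass and two maps $\Phi$, $\Psi$ then carry the cup-length of a finite dimensional set into a flow-invariant neighborhood of the expected solutions.

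Three points need a different treatment here.
\begin{itemize}
\item The positions are in general saddle points, and the forces acting on them vanish as $\omega\to0$. We take the positions as independent variables, a device that I learned from \cite{CT}. The resulting redundancy is removed by a convex penalization of the centers of mass, which vanishes at critical points because forces and torques balance.
\item The energy is only lower semicontinuous. We replace it by a Moreau envelope \cite{Mor} in the Coulomb norm, which is differentiable.
\item The count requires a block which avoids the collinear configurations. Lemma \ref{lem:noncol} provides it. This lemma is a version, stable under perturbation, of McCord's lower bound for point masses \cite{MC}.
\end{itemize}

Section \ref{sec:prel} collects the tools. Section \ref{sec:limit} deals with the two limiting problems, a star at rest and $n$ point masses. In Section \ref{sec:pert} we set up the functional, show that its critical points are solutions, and prove the deformation lemma. The theorems are proved in Section \ref{sec:mult}.

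\section{Preliminaries}\label{sec:prel}

Let $\cH=\dot H^{-1}(\R^3)$, that is, the completion of $L^{6/5}(\R^3)$ for the Coulomb norm
$$\norm f^2:=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy=\frac1{4\pi}\int|\nabla V_f|^2,$$
and set $D(f):=\frac12\norm f^2$. For a ball $B$ we shall use the following facts.
\begin{itemize}
\item[(H1)] Translations are isometries of $\cH$.
\item[(H2)] The embedding $L^{4/3}(B)\subset\cH$ is compact. This is the dual of the compactness of the restriction $\dot H^1(\R^3)\to L^4(B)$.
\item[(H3)] $|\int\phi f|\le C_B\norm\phi_{C^1(\overline B)}\norm f$ for $f\in L^{4/3}(B)$. To see this, extend $\phi$ to a Lipschitz function with compact support and write $4\pi\int\phi f=\int\nabla\phi\cdot\nabla V_f$.
\end{itemize}
By the Hardy--Littlewood--Sobolev and H\"older inequalities, there is a least constant $\kappa$ such that
\begin{equation}\label{eq:hls}
D(\sigma)\le\kappa\Big(\int\sigma\Big)^{2/3}\int\sigma^{4/3}\qquad\text{for all }\sigma\ge0 .
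\end{equation}

Let $A=A_i$ and $m=m_i$. By (A2) there are $\kappa'>\kappa m^{2/3}$ and $C>0$ such that
\begin{equation}\label{eq:Alow}
A(s)\ge\kappa's^{4/3}-Cs\qquad\text{for }s\ge0 .
\end{equation}
The Legendre transform $A^*$ is therefore finite and convex on $\R$, and $h\in\partial A(s)$ if and only if $s\in\partial A^*(h)$. By (A1), $\partial A(0)=(-\infty,0]$ and $A^*=0$ on $(-\infty,0]$. Thus
\begin{equation}\label{eq:sign}
\partial A^*(h)=\{0\}\ \text{ if }h<0,\qquad \partial A^*(h)\subset(0,\infty)\ \text{ if }h>0 .
\end{equation}
Moreover $\partial A^*$ is locally bounded, has closed graph, and is single valued outside a countable set.

Given a rotating $n$-star, put $P:=A_i^*(\Xi_\rho-\mu_i)$ near $\supp\rho_i$, and $P:=0$ elsewhere. Where $A_i$ is differentiable this is the usual pressure $\rho A_i'(\rho)-A_i(\rho)$. Since $\Xi_\rho\in C^1$, the function $P$ is Lipschitz. The chain rule gives \eqref{eq:main} a.e. outside countably many level sets of $\Xi_\rho$, and on these both sides of \eqref{eq:main} vanish a.e.

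We denote by $H^*$ the Alexander--Spanier cohomology with coefficients in a fixed field \cite{Sp}. Let $Y'$ be a closed subset of a metric space $Y$, with $H^*(Y,Y')\neq0$. Then $\cupl(Y,Y')$ is the largest $l\geq0$ such that
$$a_0\smile a_1\smile\dots\smile a_l\ne0$$
for some $a_0\in H^*(Y,Y')$ and some $a_1,\dots,a_l\in H^*(Y)$ of positive degree. We use two standard properties. For closed $Y',Y''$ there is a product $H^*(Y,Y')\times H^*(Y,Y'')\to H^*(Y,Y'\cup Y'')$. A class which vanishes on a closed subset vanishes on some neighborhood of it.

\medskip
\textbf{Notation.} $B_r$ is the open ball of $\R^3$ with center $0$ and radius $r$. Functions on a ball are extended by zero. The constants $c,C>0$ may change from line to line. They depend only on the $A_i$, the $m_i$ and the block under consideration.

\section{Limiting problems}\label{sec:limit}

\subsection{A single star}\label{sec:single}

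For $\sigma\ge0$ in $L^1\cap L^{4/3}(\R^3)$ set
$$E_i(\sigma):=\int A_i(\sigma)-D(\sigma),\qquad e_i:=\inf\Big\{E_i(\sigma)\ \Big|\ \int\sigma=m_i\Big\}.$$
From \eqref{eq:hls} and \eqref{eq:Alow},
\begin{equation}\label{eq:coer}
E_i(\sigma)\ge c\int\sigma^{4/3}-C\qquad\text{whenever }\int\sigma\le m_i .
\end{equation}
The next lemma is classical for regular pressure laws \cite{AB,LY,Re}. We give a proof which uses only (A1)--(A2).

\begin{lemma}\label{lem:rest}
We have $-\infty<e_i<0$, and $e_i$ is attained. Every minimizer is a translate of a symmetric decreasing function supported in $\overline B_{r_i}$, where $r_i:=m_i^2/|e_i|$.
\end{lemma}

\begin{proof}
We drop the index on $A$, $E$, $e$ and $m$. By \eqref{eq:coer}, $e>-\infty$. If $\sigma$ is bounded and has mass $m$, then (A1) gives $E(t^3\sigma(t\,\cdot))=o(t)-tD(\sigma)$ as $t\to0^+$. Hence $e<0$.

\textbf{Step 1.} \emph{A tail estimate.} Let $\tau$ have mass $m'\in(0,m]$, and put $t^3=m/m'\geq1$. Then $\tau(\cdot/t)$ has mass $m$ and energy $t^3\int A(\tau)-t^5D(\tau)\le t^3E(\tau)$. So $E(\tau)\ge(m'/m)e$, and this also holds for $m'=0$.

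Now let $\sigma$ be radial with mass $m$, let $r>0$, and set $\tau:=\sigma1_{B_r}$ and $\delta:=m-\int\tau$. Newton's theorem gives $V_\sigma(x)\le m/|x|$, whence
$$D(\sigma)-D(\tau)\le\int V_\sigma(\sigma-\tau)\le\delta m/r .$$
As $A\ge0$, it follows that
\begin{equation}\label{eq:tail}
E(\sigma)+\frac{\delta m}{r}\ge E(\tau)\ge e+\frac{\delta|e|}{m}.
\end{equation}

\textbf{Step 2.} \emph{Existence.} By the Riesz rearrangement inequality there is a radial minimizing sequence $\sigma_k$. Apply \eqref{eq:tail} with $r=2r_i$. We get $\delta_k\to0$, so the truncations $\tau_k$ satisfy $\int\tau_k\to m$ and $E(\tau_k)\to e$. By \eqref{eq:coer}, a subsequence converges weakly in $L^{4/3}(B_r)$. Along it $D$ is continuous by (H2), and $\int A$ is lower semicontinuous by convexity. The limit is a minimizer.

\textbf{Step 3.} \emph{Shape.} A minimizer $\sigma$ and its symmetric decreasing rearrangement $\sigma^*$ have the same value of $D$. By the strict rearrangement inequality \cite[Theorem 3.9]{LL}, $\sigma$ is a translate of $\sigma^*$. Applied to $\sigma^*$, \eqref{eq:tail} gives $\delta=0$ for every $r>r_i$.
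\end{proof}

Let $\cS_i$ be the set of symmetric decreasing minimizers. From now on
$$R:=3\max_ir_i,\qquad B:=B_R,\qquad e_*:=\sum_ie_i,$$
$$\cA_i:=\Big\{\sigma\in L^{4/3}(B)\ \Big|\ \sigma\ge0,\ \sigma\text{ even in }x_3,\ \int\sigma=m_i\Big\}.$$
For $\sigma\in\cA_i$ the vector $b(\sigma):=\int x\sigma$ is horizontal, and $b(\sigma)/m_i$ is the center of mass. We penalize it by setting
$$\Lambda_i(\sigma):=\int A_i(\sigma)+\frac12|b(\sigma)|^2\ \text{ on }\cA_i,\qquad\Lambda_i:=+\infty\ \text{ on }\cH\setminus\cA_i .$$

\begin{lemma}\label{lem:gauge}
The functional $\Lambda_i$ is convex. The sublevel sets of $\Lambda_i-D$ are bounded in $L^{4/3}(B)$ and compact in $\cH$. Moreover $\Lambda_i-D\ge e_i$, with equality exactly on $\cS_i$. Consequently, every sequence along which $\Lambda_i-D\to e_i$ has a subsequence converging in $\cH$ to an element of $\cS_i$.
\end{lemma}

\begin{proof}
Convexity is clear, and boundedness follows from \eqref{eq:coer}. For the weak convergence of $L^{4/3}(B)$, the set $\cA_i$ is closed, $b$ and $D$ are continuous, and $\int A_i$ is lower semicontinuous. Together with (H2), this gives compactness. Finally, $\Lambda_i(\sigma)-D(\sigma)=e_i$ means that $\sigma$ minimizes $E_i$ and $b(\sigma)=0$. By Lemma \ref{lem:rest}, this is equivalent to $\sigma\in\cS_i$.
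\end{proof}

\subsection{Point masses}

The sublevel sets of $W$ in $M$ are compact. We recall three classical facts; see \cite{Mo1} for an exposition.

\begin{proposition}\label{prop:classical}
For all positive masses the following hold.
\begin{itemize}
\item[(a)] The critical set of $W$ in $M$ is compact \textup{(Shub \cite{Sh})}.
\item[(b)] Exactly $n!/2$ critical points are collinear \textup{(Moulton \cite{Mou})}.
\item[(c)] Each collinear critical point is nondegenerate in $M$ and has Morse index $n-2$ \textup{(Conley, see \cite{Pac})}.
\end{itemize}
\end{proposition}

Let $L\subset M$ be the set of collinear configurations, that is, those whose points all have the same second coordinate. It is a closed submanifold of dimension $n+1$.

\begin{lemma}\label{lem:noncol}
Let $n\ge3$. There is a block $N_0\subset M\setminus L$ with $H^*(N_0,N_0^-)\ne0$ and $\cupl(N_0,N_0^-)\ge n-3$.
\end{lemma}

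\begin{proof}
We use the flow of $-\nabla W$. Its forward orbits are relatively compact in $M$, and their limit sets are connected sets of critical points.

\textbf{Step 1.} \emph{Orbits outside $L$ stay away from $L$.} In $(\R^2)^n$ with the mass metric, the $i$-th component of the gradient of $W$ is
$$\zeta_i-\sum_{j\ne i}m_j\frac{\zeta_i-\zeta_j}{|\zeta_i-\zeta_j|^3}.$$
At a point of $L$ this vector is tangent to $L$. Hence $L$ and $M\setminus L$ are invariant.

Let $q\in L$ be critical. By Proposition \ref{prop:classical}(c), its stable manifold has dimension $(2n-1)-(n-2)=n+1=\dim L$. On each component of $L$ the function $W$ is strictly convex, so a neighborhood of $q$ in $L$ lies in the local stable manifold. The dimensions being equal, the two manifolds coincide near $q$. Therefore only orbits in $L$ converge to $q$.

Since $q$ is an isolated critical point, it belongs to the limit set of no orbit in $M\setminus L$. All these limit sets thus lie in the set of noncollinear critical points, which is compact by Proposition \ref{prop:classical}.

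\textbf{Step 2.} \emph{Construction of the block.} By Step 1, all forward orbits on the manifold $M\setminus L$ eventually remain in one compact set. Such a flow has a compact, globally asymptotically stable invariant set $K$ \cite[Chapter 3]{Ha}. By Wilson's converse Lyapunov theorem \cite{Wi}, there is a smooth proper function $\ell:M\setminus L\to[0,\infty)$, vanishing exactly on $K$, with $d\ell(-\nabla W)<0$ outside $K$. For any $a>0$, the set $N_0:=\{\ell\le a\}$ is a compact orientable manifold with boundary. It is a block, and $N_0^-=\partial N_0$.

\textbf{Step 3.} \emph{The cup-length.} Identify $\R^2$ with $\mathbb C$. Let $T\subset M\setminus L$ be the torus of dimension $n-3$ given by
$$\zeta_1=0,\qquad\zeta_2=1,\qquad\zeta_3=2\sqrt{-1},\qquad|\zeta_j|=j\quad(4\le j\le n).$$
Take $a$ so large that $T\subset N_0$. The arguments of $\zeta_j-\zeta_1$, $j\ge4$, define a retraction of $N_0$ onto $T$. Hence there are $a_1,\dots,a_{n-3}\in H^1(N_0)$ with nonzero product; for $n=3$ the product is the class $1$. By Poincar\'e--Lefschetz duality, there is $a_0\in H^*(N_0,\partial N_0)$ with $a_0\smile a_1\smile\dots\smile a_{n-3}\ne0$.
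\end{proof}

\section{The slowly rotating system}\label{sec:pert}

In this section $N$ is a fixed block, and $N'\supset N$ is an open set with compact closure in $M$. We put $\eps:=\omega^{2/3}$ and always assume that $\eps$ is small.

\subsection{A penalized functional}

Let $\cA:=\cA_1\times\dots\times\cA_n\subset\cH^n$, with $\norm\sigma^2:=\sum_i\norm{\sigma_i}^2$. To $\zeta\in N'$ and $\sigma\in\cA$ we associate
$$z_i:=\zeta_i/\eps,\qquad\rho_{\zeta,\sigma}:=\sum_i\sigma_i(\cdot-z_i),$$
and we define
\begin{align}
F_\eps(\zeta,\sigma)&:=\sum_i\Lambda_i(\sigma_i)-D(\rho_{\zeta,\sigma})-\frac{\eps^3}2\int|x'|^2\rho_{\zeta,\sigma}\notag\\
&\phantom{:}=\sum_i(\Lambda_i-D)(\sigma_i)-\eps W_\eps(\zeta,\sigma),\label{eq:F}
\end{align}
where
$$W_\eps(\zeta,\sigma):=\sum_{i<j}\iint\frac{\sigma_i(x)\sigma_j(y)\,dx\,dy}{|\zeta_i-\zeta_j+\eps(x-y)|}+\frac12\sum_i\int|\zeta_i+\eps x'|^2\sigma_i(x)\,dx>0 .$$
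The kernels in $W_\eps$ are smooth, with derivatives bounded uniformly in $\eps$, and the $\sigma_i$ have fixed masses and supports in $\overline B$. Therefore, for all $\sigma\in\cA$,
\begin{equation}\label{eq:C1}
\norm{W_\eps(\cdot,\sigma)-W}_{C^2(N')}\le C\eps .
\end{equation}
Changing one factor at a time and using (H3), we also get
\begin{equation}\label{eq:lip}
\norm{W_\eps(\cdot,\sigma)-W_\eps(\cdot,\tilde\sigma)}_{C^1(N')}\le C\norm{\sigma-\tilde\sigma}\qquad\text{for }\sigma,\tilde\sigma\in\cA .
\end{equation}

The minimum of $F_\eps(\zeta,\cdot)$ need not be attained at a single point, and so it need not be differentiable in $\zeta$. We therefore keep an infinite dimensional variable $w\in\cH^n$ and set
$$G_\eps(\zeta,w):=\inf_{\sigma\in\cA}\big\{F_\eps(\zeta,\sigma)+n\norm{\sigma-w}^2\big\}.$$

\begin{lemma}\label{lem:env}
The infimum is attained at a unique point $p=p(\zeta,w)$, and $p$ is locally Lipschitz. The functional $G_\eps$ is of class $C^1$ on $N'\times\cH^n$, with locally Lipschitz gradient
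\begin{equation}\label{eq:grad}
\nabla_\zeta G_\eps=-\eps\nabla_\zeta W_\eps(\zeta,p),\qquad\nabla_wG_\eps=2n(w-p).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(\sigma)$ be the expression in braces. By Lemma \ref{lem:gauge}, \eqref{eq:C1} and \eqref{eq:lip}, the sublevel sets of $Q$ are compact. So a minimizer $p$ exists.

By (H1) and the Cauchy--Schwarz inequality, the quadratic form $\frac n2\norm\sigma^2-D(\rho_{\zeta,\sigma})$ is nonnegative. The centrifugal term is linear in $\sigma$. Hence $Q-\frac n2\norm\cdot^2$ is convex, and
$$Q(\sigma)\ge Q(p)+\tfrac n2\norm{\sigma-p}^2\qquad\text{for }\sigma\in\cA .$$
This gives uniqueness. Let $\tilde Q$, $\tilde p$ correspond to a nearby point $(\tilde\zeta,\tilde w)$. Adding the two inequalities and using \eqref{eq:lip}, we obtain
$$n\norm{p-\tilde p}^2\le(Q-\tilde Q)(\tilde p)-(Q-\tilde Q)(p)\le C\big(|\zeta-\tilde\zeta|+\norm{w-\tilde w}\big)\norm{p-\tilde p}.$$
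Thus $p$ is locally Lipschitz. Finally,
$$(\tilde Q-Q)(\tilde p)\le G_\eps(\tilde\zeta,\tilde w)-G_\eps(\zeta,w)\le(\tilde Q-Q)(p).$$
Both bounds are increments in $(\zeta,w)$ of $-\eps W_\eps(\zeta,\sigma)+n\norm{\sigma-w}^2$. The gradient of this function is locally Lipschitz in $(\zeta,w,\sigma)$, by \eqref{eq:C1} and \eqref{eq:lip}. The remaining assertions follow.
\end{proof}

\subsection{Critical points and the Palais--Smale condition}

Our neighborhood of expected solutions, and its exit set, are
$$\cX_\eps:=\{(\zeta,w)\in N\times\cH^n\mid G_\eps(\zeta,w)\le e_*\},\qquad\cX_\eps^-:=\{(\zeta,w)\in\cX_\eps\mid\zeta\in N^-\}.$$
By \eqref{eq:F} and \eqref{eq:C1}, on $\cX_\eps$ we have
\begin{equation}\label{eq:near}
\sum_i\big[(\Lambda_i-D)(p_i)-e_i\big]+n\norm{w-p}^2\le\eps W_\eps(\zeta,p)\le C\eps ,
\end{equation}
and every term on the left is nonnegative. In particular $\cX_\eps$ is closed and bounded, and $G_\eps$ is bounded below on it.

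\begin{lemma}\label{lem:PS}
For fixed $\eps$, every sequence in $\cX_\eps$ along which $\nabla G_\eps\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
The set $N$ is compact. By \eqref{eq:near} and Lemma \ref{lem:gauge}, $p$ stays in a compact set. By \eqref{eq:grad}, $w-p\to0$.
\end{proof}

Let $(\zeta,\sigma)\in\cX_\eps$ be a critical point of $G_\eps$. By \eqref{eq:grad}, $\sigma=p(\zeta,\sigma)\in\cA$ and
\begin{equation}\label{eq:critz}
\nabla_\zeta W_\eps(\zeta,\sigma)=0 ,
\end{equation}
where the gradient is taken in $M$. Write $\rho:=\rho_{\zeta,\sigma}$ and
$$b_i:=b(\sigma_i),\qquad\Xi_i(x):=\Xi_\rho(x+z_i),\qquad h_i(x):=\Xi_i(x)-b_i\cdot x .$$
The other stars are at distance at least $c/\eps$ from $z_i$, and the centrifugal potential equals $\frac\eps2|\zeta_i+\eps x'|^2$. Hence
\begin{equation}\label{eq:hV}
\norm{h_i-V_{\sigma_i}}_{C^1(\overline B)}\le C(\eps+|b_i|).
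\end{equation}

We claim that
\begin{equation}\label{eq:VI}
\int A_i(\tau)-\int A_i(\sigma_i)\ge\int h_i(\tau-\sigma_i)
\end{equation}
for every nonnegative $\tau\in L^{4/3}(B)$ with mass $m_i$. Suppose first that $\tau\in\cA_i$. Since $\sigma$ minimizes $F_\eps(\zeta,\cdot)+n\norm{\cdot-\sigma}^2$, we may replace $\sigma_i$ by $\sigma_i+t(\tau-\sigma_i)$. Using the convexity of $A_i$, dividing by $t$ and letting $t\to0^+$, we get \eqref{eq:VI}. For a general $\tau$, pass to its even part in $x_3$. This does not increase the left side, and it leaves the right side unchanged because $h_i$ is even.

To obtain a solution we must show that neither the boundary of $B$ nor the penalization acts on $\sigma_i$. We begin with the boundary.

\begin{proposition}\label{prop:limit}
Let $\eps_k\to0$, and let $(\zeta^k,\sigma^k)\in\cX_{\eps_k}$ be critical points of $G_{\eps_k}$. Then, for each $i$, there are constants $\mu_i^k$ such that
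\begin{equation}\label{eq:EL}
h_i^k-\mu_i^k\in\partial A_i(\sigma_i^k)\quad\text{a.e. in }B,
\end{equation}
and the $\sigma_i^k$ are uniformly bounded. Along a subsequence:
\begin{itemize}
\item[(a)] $\zeta^k$ converges to a critical point of $W$ in $N$;
\item[(b)] $\sigma_i^k$ converges to an element of $\cS_i$ in every $L^q$, $1\le q<\infty$;
\item[(c)] $\supp\sigma_i^k$ is enclosed by a $C^1$ radial graph, and these graphs converge in $C^1$ to a sphere of radius at most $R/3$.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (a) follows from \eqref{eq:critz} and \eqref{eq:C1}. We now drop the index $i$, and also $k$ where possible. By \eqref{eq:near} and Lemma \ref{lem:gauge}, $\sigma$ is bounded in $L^{4/3}(B)$. By the Hardy--Littlewood--Sobolev inequality and \eqref{eq:hV}, $V_\sigma$ and $h$ are bounded in $L^{12}(B)$.

\textbf{Step 1.} \emph{The multiplier.} Fix $\sigma^0\in\cS$ and consider the convex function
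$$g(a):=\inf\Big\{\int\big(A(\tau)-h\tau\big)\ \Big|\ \tau\in L^{4/3}(B),\ \tau\ge0,\ \int\tau=a\Big\}.$$
The competitors $\sigma^0(\cdot/t)$, $0<t\le3$, show that $g<+\infty$ on $(0,27m]$. By \eqref{eq:VI}, $g(m)$ is finite and is attained at $\sigma$. So $g$ has a subgradient $-\mu$ at $m$. This means that $\sigma$ minimizes
\begin{equation}\label{eq:free}
\tau\mapsto\int\big(A(\tau)-(h-\mu)\tau\big)
\end{equation}
among all nonnegative $\tau\in L^{4/3}(B)$.

Take $\tau$ equal to a constant $s$ on an arbitrary measurable subset of $B$, and equal to $\sigma$ elsewhere. Let $s$ run through a countable dense subset of $\{A<\infty\}$, on which set $A$ is continuous. We obtain \eqref{eq:EL}.

The choices $\tau=0$ and $\tau=\sigma^0(\cdot/2)$ in \eqref{eq:free} give $m\mu\le C$ and $7m\mu\ge-C$, respectively. Thus $\mu$ is bounded.

\textbf{Step 2.} \emph{Uniform bounds.} We use the bootstrap of \cite{AB}. By \eqref{eq:EL}, $A(\sigma)\le(h-\mu)\sigma$. Together with \eqref{eq:Alow} and \eqref{eq:hV}, this gives
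$$\sigma\le C(1+V_\sigma)^3\quad\text{a.e. in }B .$$
So $\sigma$ is bounded in $L^4(B)$. By H\"older's inequality $V_\sigma$ is bounded in $L^\infty$, and hence so is $\sigma$. It follows that $V_\sigma$ is bounded in $C^{1,\alpha}(\overline B)$ for $\alpha\in(0,1)$.

\textbf{Step 3.} \emph{Convergence.} By \eqref{eq:near} and Lemma \ref{lem:gauge}, a subsequence of $\sigma^k$ converges in $\cH$ to some $\bar\sigma\in\cS$. Then $b(\sigma^k)\to0$ by (H3). Using Step 2 and \eqref{eq:hV}, we may assume that $\mu^k\to\bar\mu$ and
\begin{equation}\label{eq:convh}
h^k-\mu^k\to V_{\bar\sigma}-\bar\mu\quad\text{in }C^1(\overline B).
\end{equation}
As $\bar\sigma\ne0$ is symmetric decreasing, $V_{\bar\sigma}$ is radial and
\begin{equation}\label{eq:radial}
\partial_rV_{\bar\sigma}=-r^{-2}\int_{B_r}\bar\sigma<0\qquad\text{for }r>0 .
\end{equation}
In particular the level sets of $V_{\bar\sigma}$ are null. So $\partial A^*$ is single valued at $V_{\bar\sigma}(x)-\bar\mu$ for a.e. $x$. Since $\sigma^k\in\partial A^*(h^k-\mu^k)$, we deduce that $\sigma^k\to(A^*)'(V_{\bar\sigma}-\bar\mu)$ a.e. in $B$. Dominated convergence gives (b), and
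$$\bar\sigma=(A^*)'(V_{\bar\sigma}-\bar\mu)\quad\text{a.e. in }B .$$

\textbf{Step 4.} \emph{The support.} The function $\bar\sigma$ is nonzero and vanishes outside $\overline B_{R/3}$. By \eqref{eq:sign} and \eqref{eq:radial}, the set $\{V_{\bar\sigma}>\bar\mu\}$ is therefore a ball $B_{\bar r}$ with $0<\bar r\le R/3$.

By \eqref{eq:convh}, \eqref{eq:radial} and the implicit function theorem, for large $k$ the zero set of $h^k-\mu^k$ in $\overline B$ is a $C^1$ radial graph, which converges in $C^1$ to $\partial B_{\bar r}$. The function $h^k-\mu^k$ is positive inside this graph and negative outside. Now (c) follows from \eqref{eq:EL} and \eqref{eq:sign}.
\end{proof}

\begin{corollary}\label{cor:sol}
For small $\eps$, every critical point $(\zeta,\sigma)\in\cX_\eps$ of $G_\eps$ satisfies $b(\sigma_i)=0$ for all $i$. The functions $\rho_i:=\sigma_i(\cdot-\zeta_i/\eps)$ form a rotating $n$-star, with centers $\zeta_i/\eps$ and energy $G_\eps(\zeta,\sigma)$. Different critical points give different rotating $n$-stars.
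\end{corollary}

\begin{proof}
Arguing by contradiction with Proposition \ref{prop:limit}, we see that for small $\eps$ each $\sigma_i$ is bounded, satisfies \eqref{eq:EL}, and has support in $B_{R/2}$. In particular $\Xi_\rho\in C^1$. Let
$$f_i:=\int\sigma_i\nabla\Xi_i$$
be the total force on the $i$-th star. It is horizontal, by evenness.

\textbf{Step 1.} \emph{Rigid motions of one star.} Small translates of $\sigma_i$, and its rotations about the $x_3$-axis, are admissible in \eqref{eq:VI}, and they make the left side vanish. Differentiating the right side, we find $\int\sigma_i\nabla h_i=0$ and $\int\sigma_i\,x^\perp\cdot\nabla h_i=0$. That is,
\begin{equation}\label{eq:rigid}
f_i=m_ib_i,\qquad\int\sigma_i\,x^\perp\cdot\nabla\Xi_i=b_i\cdot b_i^\perp=0 .
\end{equation}

\textbf{Step 2.} \emph{Balance of forces.} By antisymmetry of the kernel, $\int\sigma_i\nabla V_{\sigma_i}=0$. Hence $f_i=\eps^2\partial_{\zeta_i}W_\eps(\zeta,\sigma)$, where $\partial_{\zeta_i}$ is the Euclidean partial gradient in $(\R^2)^n$. So \eqref{eq:critz} says that $\sum_if_i\cdot y_i=0$ for all $y\in(\R^2)^n$ with $(y_2-y_1)\cdot\be_2=0$. Thus, for some $\lambda\in\R$,
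$$f_2=-f_1=\lambda\be_2,\qquad f_j=0\quad(j\ge3).$$

\textbf{Step 3.} \emph{Balance of torques.} We have $x^\perp\cdot x'=0$, and $\int\rho\,x^\perp\cdot\nabla V_\rho=0$ by antisymmetry. Using \eqref{eq:rigid} and Step 2,
$$0=\int\rho\,x^\perp\cdot\nabla\Xi_\rho=\sum_i\int\sigma_i\,(z_i+x)^\perp\cdot\nabla\Xi_i=\sum_iz_i^\perp\cdot f_i=\lambda|z_2-z_1| .$$
Therefore $\lambda=0$, and $b_i=0$ by \eqref{eq:rigid}.

It follows that $h_i=\Xi_i$, so \eqref{eq:EL} is the condition in Definition \ref{def:star}. The supports are disjoint for small $\eps$. The center of $\rho_i$ is $z_i$, so the rotating $n$-star determines $(\zeta,\sigma)$. Its energy is $F_\eps(\zeta,\sigma)=G_\eps(\zeta,\sigma)$, because the penalization vanishes.
\end{proof}

\subsection{A deformation lemma}

For $d\in\R$ let $K_d$ be the set of critical points of $G_\eps$ in $\cX_\eps$ at level $d$, which is compact by Lemma \ref{lem:PS}. Put
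$$\cX_\eps^d:=\cX_\eps^-\cup\{\xi\in\cX_\eps\mid G_\eps(\xi)\le d\}.$$

\begin{lemma}\label{lem:def}
For small $\eps$ there is a continuous map $\eta:[0,\infty)\times\cX_\eps\to\cX_\eps$ with the following properties.
\begin{itemize}
\item[(i)] $\eta(0,\cdot)$ is the identity, and $\eta(t,\xi)=\xi$ for $\xi\in\cX_\eps^-$ and $t\ge0$.
\item[(ii)] For every $d\in\R$ and every neighborhood $U$ of $K_d$ in $\cX_\eps$, there are $\delta,T>0$ such that
$$\eta(T,\cX_\eps^{d+\delta})\subset\cX_\eps^{d-\delta}\cup U .$$
If $K_d=\emptyset$, one may take $U=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The vector field.} Choose a smooth function $\chi:M\to[0,1]$, with compact support in the interior of $N$, which equals $1$ near the critical points of $W$ in $N$. Write $Z:=\nabla_\zeta W_\eps(\zeta,p(\zeta,w))$ and consider the system
\begin{equation}\label{eq:flow}
\dot\zeta=\chi(\zeta)Z+(1-\chi(\zeta))\nabla W(\zeta),\qquad\dot w=p(\zeta,w)-w .
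\end{equation}
The vector field is locally Lipschitz on $N'\times\cH^n$. On $\cX_\eps$ its norm is bounded by some $C_0$.

At the points of $N$ where $\chi<1$ we have $|\nabla W|\ge c$, while $|Z-\nabla W|\le C\eps$ by \eqref{eq:C1}. For small $\eps$, it follows that $\langle Z,\nabla W\rangle\ge\frac12|Z|^2$ at these points. By \eqref{eq:grad}, as long as $\zeta\in N$,
\begin{equation}\label{eq:descent}
\frac d{dt}G_\eps(\zeta,w)\le-\frac\eps2|Z|^2-2n\norm{w-p}^2 .
\end{equation}

\textbf{Step 2.} \emph{The exit time.} Near $\partial N$ the component $\zeta$ moves exactly along $\theta_t$. By the definition of a block and \eqref{eq:descent}, the trajectory of $\xi\in\cX_\eps$ exists and stays in $\cX_\eps$ up to the first time $t^*(\xi)\in[0,\infty]$ at which $\zeta\in N^-$. If $t^*(\xi)<\infty$, then $\zeta$ is outside $N$ immediately afterwards.

This last fact makes $t^*$ upper semicontinuous. It is lower semicontinuous because $N^-$ is closed. Let $\eta(t,\xi)$ be the point of the trajectory at time $\min\{t,t^*(\xi)\}$. Then $\eta$ is continuous and satisfies (i).

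\textbf{Step 3.} \emph{Proof of (ii).} Choose $r>0$ such that $U$ contains all the points of $\cX_\eps$ within distance $2r$ of $K_d$. By Lemma \ref{lem:PS} and \eqref{eq:grad}, there are $\delta_0,\nu>0$ such that the right side of \eqref{eq:descent} is at most $-\nu$ on
$$\{\xi\in\cX_\eps\mid|G_\eps(\xi)-d|\le\delta_0,\ \operatorname{dist}(\xi,K_d)\ge r\}.$$
Take $0<\delta<\min\{\delta_0,\nu r/(2C_0)\}$ and $T>2\delta/\nu$.

Let $\xi\in\cX_\eps^{d+\delta}$, and suppose that $\eta(T,\xi)\notin\cX_\eps^{d-\delta}$. Then $t^*(\xi)>T$, and $|G_\eps-d|\le\delta$ along the trajectory on $[0,T]$. As $\nu T>2\delta$, the trajectory comes within distance $r$ of $K_d$. If it ended outside $U$, it would then spend a time at least $r/C_0$ at distance at least $r$ from $K_d$. This would lower $G_\eps$ by at least $\nu r/C_0>2\delta$, which is impossible. Hence $\eta(T,\xi)\in U$.
\end{proof}

\subsection{Two maps between pairs}

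Fix $\sigma^0\in\cS_1\times\dots\times\cS_n$ and define
$$\Phi_\eps(\zeta):=(\zeta,\sigma^0),\qquad\Psi_\eps(\zeta,w):=\zeta .$$
For $\zeta\in N$ we have
$$G_\eps(\zeta,\sigma^0)\le F_\eps(\zeta,\sigma^0)=e_*-\eps W_\eps(\zeta,\sigma^0)<e_* .$$
So we obtain continuous maps
$$(N,N^-)\xrightarrow{\ \Phi_\eps\ }(\cX_\eps,\cX_\eps^-)\xrightarrow{\ \Psi_\eps\ }(N,N^-)$$
whose composition is the identity. Consequently $\Psi_\eps^*$ is injective in cohomology. No information on the topology of $\cX_\eps$, or of the sets $\cS_i$, is needed for this.

\section{Existence of multiple solutions}\label{sec:mult}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Let $\eps$ be small and put $l:=\cupl(N,N^-)$. By Corollary \ref{cor:sol}, it suffices to show that if $G_\eps$ has finitely many critical points in $\cX_\eps$, then it has at least $l+1$ critical values there. We omit the index $\eps$.

For a nonzero class $\beta\in H^*(\cX,\cX^-)$ define
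$$d(\beta):=\sup\{d\in\R\mid\beta\text{ restricts to }0\text{ in }H^*(\cX^d,\cX^-)\}.$$
This number is finite, because $\cX^d=\cX^-$ for very negative $d$ and $\cX^d=\cX$ for $d\ge e_*$.

\textbf{Step 1.} \emph{$d(\beta)$ is a critical value.} Let $d=d(\beta)$, and suppose that $K_d=\emptyset$. By Lemma \ref{lem:def}, the inclusion $(\cX^{d+\delta},\cX^-)\to(\cX,\cX^-)$ is homotopic to a map into $(\cX^{d-\delta},\cX^-)$. The class $\beta$ vanishes on the latter pair, and hence on $(\cX^{d+\delta},\cX^-)$. This contradicts the definition of $d$.

\textbf{Step 2.} \emph{If $a\in H^*(N)$ has positive degree and $\beta\smile\Psi^*a\ne0$, then $d(\beta\smile\Psi^*a)>d(\beta)$.} Let $d=d(\beta)$. The set $\Psi(K_d)$ is finite, so $a$ vanishes on a closed neighborhood $U_0$ of it in $N$. Put $U:=\Psi^{-1}(U_0)$, and take $\delta$ and $T$ from Lemma \ref{lem:def}.

By exactness, $\beta$ comes from $H^*(\cX,\cX^{d-\delta})$ and $\Psi^*a$ comes from $H^*(\cX,U)$. Their product comes from $H^*(\cX,\cX^{d-\delta}\cup U)$, so it vanishes on $(\cX^{d-\delta}\cup U,\cX^-)$. Using the homotopy $\eta$ as in Step 1, we see that it vanishes on $(\cX^{d+\delta},\cX^-)$. Thus $d(\beta\smile\Psi^*a)\ge d+\delta$.

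\textbf{Step 3.} \emph{Conclusion.} Choose $a_0,\dots,a_l$ as in the definition of $\cupl(N,N^-)$. Since $\Psi^*$ is injective, the classes
$$\beta_j:=\Psi^*(a_0\smile\dots\smile a_j),\qquad0\le j\le l,$$
are nonzero. By Steps 1 and 2, $d(\beta_0)<\dots<d(\beta_l)$ are critical values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Denote by $\dagger$ the reflection $x_2\mapsto-x_2$. It preserves $M$ and $L$, and it maps rotating $n$-stars to rotating $n$-stars with the same energy.

If $n\ge3$, let $N_0$ be the block of Lemma \ref{lem:noncol}; if $n=2$, let $N_0=\emptyset$. The set $N_0\cup N_0^\dagger$ is a compact subset of $M\setminus L$. By Proposition \ref{prop:classical} and Remark \ref{rem:examples}, the $n!/2$ collinear critical points have pairwise disjoint blocks with nontrivial cohomology, none of which meets $N_0\cup N_0^\dagger$. For small $\omega$, Theorem \ref{thm:block} gives a rotating $n$-star for each of these blocks.

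Let $n\ge3$. By Theorem \ref{thm:block}, the block $N_0$ gives either infinitely many solutions, and then we are done, or $n-2$ solutions with pairwise different energies. The centers of these solutions are not collinear, so none of them equals its own reflection. Together with their reflections they form $2(n-2)$ different solutions, whose rescaled centers lie in $N_0\cup N_0^\dagger$.

We have found $n!/2+2(n-2)$ different rotating $n$-stars, all with rescaled centers in $M$. A rotation about the $x_3$-axis which takes a point of $M$ into $M$ is the identity. Hence no two of these solutions differ by a rotation.
\end{proof}

\subsection{Shape of the stars}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Only finitely many blocks are involved. After passing to a subsequence, and reflecting if necessary, we may therefore assume that all the solutions come from critical points $(\zeta^k,\sigma^k)\in\cX_{\eps_k}$ for a single block. By Corollary \ref{cor:sol},
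$$\zeta^k=\omega_k^{2/3}z^k,\qquad\sigma_i^k=\rho_i^k(\cdot+z_i^k).$$
The assertions are now those of Proposition \ref{prop:limit}.
\end{proof}

\subsection{Rotating galaxies}

\begin{proof}[Proof of Corollary \ref{cor:vlasov}]
We use the standard reduction from distribution functions to densities (see \cite{Re,CPD}). Set
$$g_i(h):=\int_{\R^3}\varphi_i\big(h-\tfrac12|v|^2\big)\,dv=4\sqrt2\,\pi\int_0^{h_+}\varphi_i(t)(h-t)^{1/2}\,dt .$$
This function vanishes for $h\le0$ and is an increasing homeomorphism of $[0,\infty)$. By the assumptions on $\varphi_i$, the ratio $g_i(h)/h^3$ tends to $\infty$ as $h\to0^+$ and to $0$ as $h\to\infty$. Hence
$$A_i(s):=\int_0^sg_i^{-1}(t)\,dt$$
satisfies (A1)--(A2) for every mass. Moreover $h\in\partial A_i(s)$ if and only if $s=g_i(h)$.

Take a rotating $n$-star for these $A_i$, and define $f_i$ by \eqref{eq:ansatz}, with $f_i=0$ for $x\notin\supp\rho_i$. Then $\int f_i\,dv=\rho_i$. Formula \eqref{eq:ansatz} remains valid for $x$ in a neighborhood of $\supp\rho_i$, because $\Xi_\rho\le\mu_i$ at the additional points.

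In the rotating frame the Vlasov equation reads
$$(v-\omega x^\perp)\cdot\nabla_xf+(\nabla V_\rho-\omega v^\perp)\cdot\nabla_vf=0 .$$
Its transport field is $(-\nabla_vJ,\nabla_xJ)$, where $J:=\Xi_\rho-\frac12|v-\omega x^\perp|^2$ is of class $C^1$. Let $\psi_i$ be a primitive of $\varphi_i$. For $x$ near $\supp\rho_i$,
$$f_i\,(-\nabla_vJ,\nabla_xJ)=(-\nabla_v,\nabla_x)\,\psi_i(J-\mu_i),$$
and this field is divergence free in the sense of distributions. Therefore $f=\sum_if_i$ is a weak solution.
\end{proof}

\end{document}
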